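\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pyr}{pyr}
\DeclareMathOperator{\Dehn}{Dehn}
\DeclareMathOperator{\ev}{ev}

\title{Rational polytopes, their Dehn invariants,\\ and unimodular scissors congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haase and McAllister asked whether rational polytopes with the same Ehrhart quasi-polynomial are equidecomposable under the affine unimodular group. This is known for the polytopes of $\{1,3\}$-graphs and for lattice polytopes, and it fails in general. We prove that it holds for all rational polytopes after taking a number of lattice pyramids that depends only on the denominators. No pyramid is needed if the vertices have denominators at most four and the polytopes contain points of denominators one and two; the bound four is best possible. We also construct Dehn invariants that determine the scissors congruence class up to torsion. Finally, we disprove the conjecture of Haase and McAllister on quasi-period collapse, and show that it too becomes true after taking pyramids.
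\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{denominator} of a point $p\in\QQ^n$ is the least positive integer $a$ with $ap\in\ZZ^n$. A \emph{polytope} is the convex hull of a nonempty finite subset of $\QQ^n$, and a \emph{polyhedral set} is a finite disjoint union of relatively open simplices with rational vertices. A \emph{unimodular map} has the form $p\mapsto Up+b$, with $U\in\GL_n(\ZZ)$ and $b\in\ZZ^n$. Two polyhedral sets $X,Y\subset\IR^n$ are \emph{equidecomposable}, written $X\sim Y$, if $X$ has a finite partition into relatively open rational simplices whose images under suitable unimodular maps partition $Y$. We write $X\sqcup Y$ for a union of disjoint integral translates of $X$ and $Y$, and $X^{\sqcup m}$ for such a union of $m$ copies of $X$.

Equidecomposable sets have the same Ehrhart quasi-polynomial $L_X(t)=|tX\cap\ZZ^n|$. Haase and McAllister asked about the converse.

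\begin{question}[{\cite[Question 4.1]{HM}}]\label{q:HM}
Does $L_P=L_Q$ imply $P\sim Q$, for polytopes $P,Q\subset\IR^n$?
\end{question}

Turner and Wu~\cite{TW1} gave a negative answer with two triangles of denominator five. On the positive side, Fernandes, de~Pina, Ram\'irez Alfons\'in and Robins~\cite{FPRR} constructed scissors congruences between the polytopes $\mathcal P_G$ that Liu and Osserman~\cite{LO} attach to connected graphs with degrees one and three. Erbe, Haase and Santos~\cite{EHS} answered the question positively for lattice polytopes of dimension three, and very recently Liu, Tang and Tao~\cite{LTT} did so for all lattice polytopes.

Our first result finds the largest bound on the denominators for which the answer is positive. We assume that the polytopes contain a lattice point and a point of denominator two, that is,
\begin{equation}\label{eq:hyp}
0<L_P(1)<L_P(2).
\end{equation}

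\begin{thm}\label{thm:four}
Let $P,Q\subset\IR^n$ be polytopes each of whose vertices has denominator at most $4$, and suppose that $P$ satisfies \eqref{eq:hyp}. Then $P\sim Q$ if and only if $L_P=L_Q$. For every $n\ge1$, this is false with $5$ in place of $4$.
\end{thm}

Every lattice polytope of positive dimension satisfies \eqref{eq:hyp}. So does $\mathcal P_G$, which contains the origin and half of the incidence vector of any cycle or any path between two leaves. Moreover $4\mathcal P_G$ is integral~\cite[Prop.~3.5]{LO}, and $L_{\mathcal P_G}$ depends only on the numbers of vertices and edges of $G$~\cite{Wak}. Thus Theorem~\ref{thm:four} covers the polytopes of both \cite{FPRR} and \cite{LTT}.

For arbitrary denominators, the Ehrhart quasi-polynomial still has an exact meaning in terms of scissors congruence. Let $\pyr P=\conv\big((P\times\{0\})\cup\{(0,\dots,0,1)\}\big)\subset\IR^{n+1}$ be the lattice pyramid over $P$.

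\begin{thm}\label{thm:pyr}
For every $D$ there is a number $k$ with the following property. If $P$ and $Q$ are polytopes in $\IR^n$, for any $n$, whose vertices have denominators at most $D$, then $L_P=L_Q$ if and only if $\pyr^kP\sim\pyr^kQ$.
\end{thm}

Haase and McAllister also asked for an analogue of the Dehn invariant~\cite[Problem~4.5]{HM}. In Section~\ref{sec:dehn} we define additive invariants $\Dehn_N$, for $N\ge1$. They take values in finite-dimensional rational vector spaces and are given by an explicit formula.

\begin{thm}\label{thm:dehn}
Let $P,Q\subset\IR^n$ be $n$-dimensional polytopes that satisfy \eqref{eq:hyp} and whose vertices have denominators at most $D$.
\begin{enumerate}[(a)]
\item We have $P^{\sqcup m}\sim Q^{\sqcup m}$ for some $m\ge1$ if and only if $\Dehn_N(P)=\Dehn_N(Q)$ for $N=1,\dots,D$.
\item If $n=2$, these conditions are equivalent to $P\sim Q$.
\item For $n=3$ and some $D$, there are such polytopes with $P\sqcup P\sim Q\sqcup Q$ and $P\not\sim Q$.
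\end{enumerate}
\end{thm}

Turner and Wu~\cite{TW2} characterized equidecomposability of polygons by a criterion involving infinitely many tests, and conjectured that a finite procedure exists. Part (b) provides one for polygons satisfying \eqref{eq:hyp}. Part (c) shows that no family of real-valued additive invariants decides equidecomposability in dimension three.

Our last result concerns the main conjecture of Haase and McAllister~\cite[Conj.~3.2]{HM}: a polytope whose Ehrhart quasi-polynomial is a polynomial should be equidecomposable with a disjoint union of relatively open lattice simplices.

\begin{thm}\label{thm:collapse}
\begin{enumerate}[(a)]
\item The triangle $T=\conv\{(0,0),(\frac1{11},0),(621,2090)\}$ has $L_T(t)=95t^2+t+1$. It is not equidecomposable with a disjoint union of relatively open lattice simplices, even if pieces with irrational vertices are allowed. With rational pieces, $T\times[0,1]^{n-2}$ is a counterexample for every $n\ge2$.
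\item If $P$ is a polytope and $L_P$ is a polynomial, then $\pyr^kP$ is equidecomposable with a disjoint union of relatively open unimodular lattice simplices for all large $k$.
\end{enumerate}
\end{thm}

As in \cite{LTT}, we first prove an equality in a Grothendieck group and then cancel a common summand. Section~\ref{sec:cancel} extends the cancellation theorem of \cite{LTT} to the sets we need. The main new tool is a ring that contains the Grothendieck groups of all dimensions, together with its filtration by denominators; it is introduced in Section~\ref{sec:ring}. Theorems~\ref{thm:four} and~\ref{thm:pyr} are proved in Section~\ref{sec:scissors}, Theorem~\ref{thm:dehn} in Section~\ref{sec:dehn}, and Theorem~\ref{thm:collapse} in Section~\ref{sec:collapse}. Section~\ref{sec:remarks} lists what remains open.

\section{Cancellation}\label{sec:cancel}

A polyhedral set in $\IR^n$ is \emph{rich} if the closure of its interior contains points of every denominator. This closure is the union of the closures of the $n$-dimensional simplices in any partition, so richness is preserved by $\sim$. An $n$-dimensional polytope satisfying \eqref{eq:hyp} is rich. Indeed, after an integral translation it contains $0$ and $u/2$ for a primitive vector $u$, and hence $u/N$ for all $N\ge2$.

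Suppose that $n\ge2$. We use two elementary facts. First, the unimodular maps act transitively on the points of denominator $N$, since an integral vector whose entries generate $\ZZ/N$ is congruent modulo $N$ to a primitive vector. Second, a nonempty open set contains points of all large denominators, since an interval of length $\eps N$ contains at least $\eps\varphi(N)-2^{\omega(N)}$ integers prime to $N$. Hence a rich set contains a rich union of finitely many open $n$-simplices of arbitrarily small total volume. Given two rich sets, we may shrink these simplices so that the two unions are disjoint.

\begin{lem}\label{lem:cone}
Let $n\ge2$ and $N\ge1$. Let $C\subset\IR^n$ be a closed pointed rational polyhedral cone and $O$ a nonempty open cone. Then some $A\in\GL_n(\ZZ)$ with $A\equiv I\pmod N$ maps $C\setminus\{0\}$ into $O$.
\end{lem}

\begin{proof}
Let $u$ be an integral vector outside $C\cup-C$. There is an integral linear form $l$ that vanishes at $u$ and is positive on $C\setminus\{0\}$. For large $k$, the map $v\mapsto v+kNl(v)u$ sends $C\setminus\{0\}$ into any prescribed conical neighborhood of $u$. Apply this once to make $C$ so narrow that $O\not\subset C\cup-C$, and then again with $u\in O$.
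\end{proof}

The use of two families of shears in the next proof is taken from \cite[Lemma~4.1]{LTT}.

\begin{lem}\label{lem:embed}
Let $n\ge2$, let $U$ be rich, and let $Z$ be a polyhedral set with $\vol Z<2^{-n-1}\vol U$. After the removal of finitely many rational points, $Z$ is equidecomposable with a subset of $U$.
\end{lem}

\begin{proof}
Reserve a rich set $U_0\subset U$ with $\vol Z<2^{-n-1}\vol(U\setminus U_0)$. For small rational $\eta$, the number of closed grid cubes of side $\eta$ meeting $Z$ is less than half the number of open grid cubes of side $2\eta$ contained in $U\setminus U_0$. Give each of the former cubes $C$ its own pair $J_1,J_2$ of the latter.

Choose independent primitive vectors $v_1,v_2$ and open intervals $I_1,I_2$ with rational ends such that $C+sv_j\subset J_j$ for $s\in I_j$. If $l$ is an integral affine function that is constant in the direction $v_j$, then the shear $p\mapsto p+l(p)v_j$ is unimodular and sends $C\cap l^{-1}(I_j)$ into $J_j$. For fixed $p$ and $j$, the values $l(p)$ form a subgroup of $\IR$ containing $\ZZ$. It meets $I_j$ unless it equals $\frac1a\ZZ$ with $a\le1/|I_j|$, and within $C$ this happens only on finitely many rational lines parallel to $v_j$. Hence the open slabs $l^{-1}(I_j)$, for $j=1,2$, cover $C$ except for finitely many rational points. Let $F$ be the set of these exceptional points, for all $C$.

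For each $p\in F$, the set $U_0$ contains the germ of an open cone at a point $q$ with the same denominator $N$ as $p$. Choose $2^n$ such germs at $q$, all the chosen germs being pairwise disjoint. Move $p$ to $q$ by a unimodular map. Then send the $2^n$ orthants at $q$ into these cones by maps $v\mapsto q+A(v-q)$ with $A$ as in Lemma~\ref{lem:cone}; such maps are unimodular. This embeds $V\setminus F$ piecewise in $U_0$, for a small open polyhedral neighborhood $V$ of $F$.

Each compact set $C\setminus V$ is covered by a finite list of slabs. Apply to each point the shear of the first slab that contains it. The points of a line parallel to $v_j$ that are sent to $J_j$ all undergo the same translation, so this embeds $C\setminus V$ in $J_1\cup J_2$. Together these maps embed $Z\setminus F$ in $U$.
\end{proof}

For lattice polytopes, the following is \cite[Thm.~2.2]{LTT}. The exchange argument goes back to Zylev~\cite{Zylev}.

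\begin{prop}\label{prop:cancel}
If $X,Y\subset\IR^n$ are rich and $X\sqcup Z\sim Y\sqcup Z$ for a polyhedral set $Z$, then $X\sim Y$.
\end{prop}

\begin{proof}
If $n=1$, every orbit meets $[0,\frac12]$ exactly once. So two polyhedral sets are equidecomposable exactly when they meet each orbit in equally many points, and the claim follows.

Let $n\ge2$. Write $\approx$ for equidecomposability after removing finitely many rational points from each side. We first show that $X\sqcup Z\approx Y\sqcup Z$ implies $X\approx Y$. By cutting $Z$ into pieces and cancelling them one at a time, we may assume $\vol Z<2^{-n-3}\vol X$. Up to finite sets, there is a set
\[
W=X\sqcup A=Y'\sqcup A',\qquad\text{with } A\approx A'\approx Z \text{ and } Y'\approx Y .
\]
Choose disjoint rich sets $U\subset X$ and $U'\subset Y'$, each of volume at least $\frac14\vol X$. To do so, start with two very small disjoint rich subsets, and distribute the rest of $X\cup Y'$, dividing $X\cap Y'$ almost evenly. Lemma~\ref{lem:embed} gives $C\subset U$ and $C'\subset U'$ with $C\approx C'\approx Z$. Consecutive sets in the sequence $A,C,C',A'$ are disjoint, so exchanging them gives
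\[
X\approx W\setminus A\approx W\setminus C\approx W\setminus C'\approx W\setminus A'\approx Y .
\]
Thus $X\setminus F\sim Y\setminus F'$ with $F$ and $F'$ finite. By hypothesis, $X$ and $Y$ have equally many points of each denominator. Hence so do $F$ and $F'$, and $F\sim F'$.
\end{proof}

\section{A ring of regular simplices}\label{sec:ring}

Let $R$ be the commutative ring with generators $x_a$ $(a\ge1)$ and $z_b$ $(b\in\ZZ)$, and relations
\begin{gather}
z_b=z_{-b},\qquad z_az_b=z_az_{a+b},\qquad x_az_b=x_az_{a+b},\label{eq:R1}\\
x_ax_b=x_{a+b}(x_a+x_b+z_a).\label{eq:R2}
\end{gather}
Let $K_n\subset R$ be the subgroup spanned by the monomials of degree $n+1$ that contain some $x_a$ and whose indices have greatest common divisor $1$. All the monomials in a relation have the same degree and the same greatest common divisor of indices, and either all or none of them contain an $x_a$. So $K_n$ is a direct summand of $R$, presented by its own monomials and the multiples of the relations that involve them.

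Let $h:\ZZ^{n+1}\to\ZZ$ be the last coordinate, which we call the \emph{height}. The unimodular maps of $\IR^n$ correspond to the automorphisms of $\ZZ^{n+1}$ that preserve $h$. A point $p$ of denominator $a$ corresponds to the primitive vector $\tilde p=(ap,a)$. A simplex with vertices $p_0,\dots,p_k$ is \emph{regular} if the vectors $v_i=\tilde p_i$ extend to a basis $v_0,\dots,v_n$ of $\ZZ^{n+1}$. The \emph{symbol} of its relative interior is
\[
x_{h(v_0)}\cdots x_{h(v_k)}\,z_{h(v_{k+1})}\cdots z_{h(v_n)}\in K_n .
\]
By \eqref{eq:R1}, it does not depend on the choice of $v_{k+1},\dots,v_n$.

We need two facts about fans. By toric desingularization, any finitely many polytopes are subcomplexes of one triangulation by regular simplices. By the weak factorization theorem of Morelli and W\l odarczyk~\cite{Morelli,Wlod,AMR}, two unimodular fans with the same support are connected by blow-ups and their inverses. Here the \emph{blow-up} of a cone $\langle v_1,\dots,v_k\rangle$ of the fan is the stellar subdivision at $v_1+\dots+v_k$.

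\begin{prop}\label{prop:K}
The symbol extends to an additive function $X\mapsto[X]$ on polyhedral sets, which identifies $K_n$ with the Grothendieck group of polyhedral sets in $\IR^n$ modulo $\sim$. In particular, if $X$ and $Y$ are rich, then $X\sim Y$ if and only if $[X]=[Y]$.
\end{prop}

\begin{proof}
For a polytope $P$, let $[P]$ be the sum of the symbols of all open simplices in a triangulation of $P$ by regular simplices. Blowing up $\langle v_1,v_2\rangle$ cuts each open cone having this face into three, which correspond to the three terms on the right of \eqref{eq:R2}. So the sum does not change. For $k\ge3$, blowing up $\langle v_1,\dots,v_k\rangle$ and then $\langle v_1,\dots,v_{k-1}\rangle$ gives the same fan as blowing up $\langle v_1,\dots,v_{k-1}\rangle$ and then $\langle v_1+\dots+v_{k-1},v_k\rangle$. By induction no blow-up changes the sum, and $[P]$ is well defined. A common triangulation shows that every linear relation among indicator functions of polytopes holds among their classes. Hence $[\,\cdot\,]$ extends additively to polyhedral sets, and it is clearly invariant under unimodular maps.

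Conversely, the indices of a monomial of $K_n$ are the heights of a basis of $\ZZ^{n+1}$, and this basis is unique up to an automorphism preserving $h$. So the monomial determines an open regular simplex up to a unimodular map. In the Grothendieck group, \eqref{eq:R1} holds because it only changes the complementary basis vectors, and \eqref{eq:R2} holds by subdivision. This defines the inverse map. The last assertion follows from Proposition~\ref{prop:cancel}.
\end{proof}

The substitution $x_a\mapsto\theta^a/(1-\theta^a)$, $z_b\mapsto1$ respects the relations and defines a homomorphism $E:R\to\QQ(\theta)$. Counting lattice points in open unimodular cones gives
\[
E([X])=\sum_{t\ge1}L_X(t)\,\theta^t .
\]
For $D\ge0$, let $R_D$ be the subring generated by $x_1,\dots,x_D$ and all the $z_b$. A triangulation by regular simplices usually needs large denominators. Nevertheless, we have the following extension of an argument of Betke and Kneser~\cite{BK}, who treated $D=1$.

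\begin{lem}\label{lem:BK}
If the vertices of a polytope $P$ have denominators at most $D$, then $[P]\in R_D$.
\end{lem}

\begin{proof}
After triangulating without new vertices, it suffices to treat a simplex $\sigma$, with primitive vectors $v_0,\dots,v_k$ of heights at most $D$. We use induction on $k$, and then on the index $m$ of $\sum\ZZ v_i$ in its saturation. If $m=1$, all faces of $\sigma$ are regular and we are done.

Otherwise there is a nonzero lattice vector $\sum c_iv_i$ with $0\le c_i<1$. Subtract from it, one at a time, the $v_i$ with $c_i>0$. The height starts positive, ends negative, and drops by at most $D$ in each step. Take the last vector of positive height and divide it by an integer to make it primitive. We obtain $u=\sum c_i'v_i$ with $|c_i'|<1$ and $1\le h(u)\le D$.

For $c_i'\ne0$, let $\sigma_i$ be the simplex obtained by replacing $v_i$ with $u$. Its index is $|c'_i|m<m$. The configuration $v_0,\dots,v_k,u$ has a unique linear dependence, which gives two triangulations of its convex hull. One consists of the $\sigma_i$ with $c_i'>0$, and the other of $\sigma$ and the $\sigma_i$ with $c'_i<0$. So $[\sigma]$ is an integral combination of the $[\sigma_i]$ and of classes of lower-dimensional simplices on the same vertices.
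\end{proof}

We now describe what is added in passing from $R_{N-1}$ to $R_N$. Let $B_N$ be the commutative ring with generators $y_a$ $(0\ne a\in\ZZ/N)$ and $z_b$ $(b\in\ZZ/N)$. Its relations are \eqref{eq:R1}, with $y$ in place of $x$, and
\begin{equation}\label{eq:B}
y_a+y_{-a}+z_a=0,\qquad y_ay_b=y_{a+b}(y_a+y_b+z_a)\quad(a+b\ne0).
\end{equation}
Similar relations appear for Manin symbols~\cite{Manin}, for toric modular forms~\cite{BG}, and in the symbol groups of Kontsevich, Pestun and Tschinkel~\cite{KPT}. An element of $B_N$ is \emph{primitive} if it is a combination of monomials whose indices generate $\ZZ/N$. As before, the primitive elements of a given degree form a direct summand. Let $S_N$ be the polynomial ring over $\ZZ$ in $x_1,\dots,x_{N-1}$ and the $z_b$ $(b\in\ZZ)$, and define $\pi:S_N\to B_N$ by $x_a\mapsto y_a$ and $z_b\mapsto z_b$. We use the same letter for an element of $S_N$ and its image in $R_{N-1}$.

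\begin{lem}\label{lem:peel}
If $s\in S_N$ and $\pi(s)=0$, then $x_Ns\in R_{N-1}$.
\end{lem}

\begin{proof}
The polynomials $s$ with $x_Ns\in R_{N-1}$ form an ideal, so it is enough to check generators of $\ker\pi$. Apart from those that already vanish in $R$, there are three kinds. For the first two,
\[
x_N(z_b-z_{b+N})=0,\qquad x_N(x_a+x_{N-a}+z_a)=x_ax_{N-a}.
\]
The third kind comes from $a+b=N+c$ with $0<a,b,c<N$. By \eqref{eq:R2}, the product $x_{N+c}(x_a+x_b+z_a)(x_c+x_N+z_c)$ equals both $x_ax_b(x_c+x_N+z_c)$ and $x_cx_N(x_a+x_b+z_a)$. Therefore
\[
x_N\big(x_ax_b-x_c(x_a+x_b+z_a)\big)=-x_ax_b(x_c+z_c)\in R_{N-1}.\qedhere
\]
\end{proof}

Let $0\ne f\in K_n$. Its \emph{level} is the least $N$ with $f\in R_N$, which is positive since $K_n\cap R_0=0$. Its \emph{order} is the least $d$ for which there is an expression
\begin{equation}\label{eq:normal}
f=x_N^ds_d+\dots+x_Ns_1+s_0,\qquad s_j\in S_N .
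\end{equation}
Then $d\ge1$, and we may discard from \eqref{eq:normal} all monomials other than those of $K_n$. By Lemma~\ref{lem:peel}, \emph{the element $\pi(s_d)$ is then nonzero and primitive, of degree $n+1-d$.}

\section{Scissors congruence}\label{sec:scissors}

Let $\zeta=e^{2\pi i/N}$. The substitution $y_a\mapsto\zeta^a/(1-\zeta^a)$, $z_b\mapsto1$ defines a homomorphism $\ev:B_N\to\mathbb C$.

\begin{lem}\label{lem:four}
The map $E$ is injective on $K_n\cap R_4$.
\end{lem}

\begin{proof}
Suppose that $f\ne0$ has level $N\le4$ and $E(f)=0$, and write $f$ as in \eqref{eq:normal}. At $\theta=\zeta$, the function $E(x_N)$ has a pole and the $E(s_j)$ do not. Hence $\ev(\pi(s_d))=0$. It suffices to show that $\ev$ is injective on the primitive elements of each degree $k$.

This is clear for $B_1=\ZZ[z_0]$. For $N=2,3,4$, every primitive monomial has an index $\pm1$, and $z_1=-y_1-y_{-1}$. So the primitive elements form the ideal $I=(y_1,y_{-1})$, on which every $z_b$ acts as $z_1$. If $N=2$, the degree $k$ part of $I$ is spanned by $y_1^k$, whose value is nonzero. If $N=3$ or $4$, then
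\[
y_1^2=y_2(2y_1+z_1)=y_2(y_1-y_{-1}).
\]
If $N=4$, we also have $y_{-1}^2=y_2(y_{-1}-y_1)$, and $y_1(y_1+y_{-1})=-y_1z_2=2y_1y_2$. Thus, for $N=3$ and $N=4$, the degree $k$ part of $I$ is spanned by $y_1y_2^{k-1}$ and $y_{-1}y_2^{k-1}$. Their values have ratio $-\zeta$, which is not real, so they are linearly independent over $\ZZ$.
\end{proof}

For the sharpness we use an invariant in the spirit of the edge weights of \cite{TW1}. Fix $c\in\QQ$ with $2c\notin\ZZ$, and consider all hyperplanes $H=\{l=c'\}$, where $l$ is a primitive integral linear form and $c'\equiv c\pmod1$. Each has only one such equation, so it has a well-defined positive side $l>c'$. Let $\mathbf 1^+_X$ be the limit of the indicator function $\mathbf 1_X$ from that side, defined almost everywhere on $H$. Put
\[
\lambda_c(X)=\sum_H\int_H(\mathbf 1_X-\mathbf 1_X^+),
\]
where the measure on $H$ is normalized by the lattice parallel to $H$. Only finitely many terms are nonzero, and $\lambda_c$ is additive and invariant under unimodular maps.

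\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that $L_P=L_Q$. Then $P$ and $Q$ have the same positive dimension and contain lattice points, so unimodular maps carry their affine hulls to the same coordinate subspace. We may therefore assume that they are full-dimensional, and hence rich. Lemmas~\ref{lem:BK} and~\ref{lem:four} give $[P]=[Q]$, and Proposition~\ref{prop:K} gives $P\sim Q$.

For the last assertion we multiply the intervals of an example in \cite{EHS} by a cube. The boxes $P=[\frac15,\frac65]\times[0,1]^{n-1}$ and $Q=[\frac25,\frac75]\times[0,1]^{n-1}$ satisfy \eqref{eq:hyp}. Both dilates by $t$ contain $(t+1)^n$ lattice points if $5\mid t$, and $t(t+1)^{n-1}$ otherwise. However, $\lambda_{1/5}(P)=1$ and $\lambda_{1/5}(Q)=0$.
\end{proof}

We turn to pyramids. Put $w=x_1+z_1$, and $\langle P\rangle=[P]+z_1^{n+1}$ for a polytope $P\subset\IR^n$. An open regular simplex of $P$ with symbol $s$ contributes $z_1s$ to the base of $\pyr P$ and $x_1s$ above the base. The apex contributes $x_1z_1^{n+1}$. Hence
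\begin{equation}\label{eq:pyr}
\langle\pyr P\rangle=w\,\langle P\rangle .
\end{equation}

\begin{lem}\label{lem:w}
For every $D\ge1$ there is a number $k$ such that $w^kf=0$ for all homogeneous $f\in R_D$ with $E(f)=0$.
\end{lem}

\begin{proof}
Since $w(z_b-z_1)=0$, it suffices, at the cost of one more factor $w$, to work in the quotient of $R$ in which all $z_b$ equal one element $z$. Put $r_a=\sum_{j=0}^{a-1}x_1^jw^{a-1-j}$. We claim that $x_ar_a=x_1^a$. If this holds for $a$, then $r_{a+1}=x_1^a+wr_a=r_a(x_a+x_1+z)$, and \eqref{eq:R2} gives it for $a+1$. It follows also that $w^a=x_1^a+zr_a=r_a(x_a+z)$, so $r_a$ divides a power of $w$.

If $f$ has degree $d$, the claim shows that $(r_1\cdots r_D)^df$ is a homogeneous polynomial in $x_1$ and $z$. It is killed by $E$, and $E(x_1)$ is transcendental, so it is zero. Thus some power of $w$ kills $f$. The image of $R_D$ in the quotient is a finitely generated ring, so in it the annihilators of $w,w^2,\dots$ stabilize. This gives an exponent independent of $f$.
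\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pyr}]
By \eqref{eq:pyr}, taking a pyramid divides the Ehrhart series by $1-\theta$. So $\pyr^kP\sim\pyr^kQ$ implies $L_P=L_Q$. Conversely, let $L_P=L_Q$. After one pyramid both polytopes contain lattice points, so we may assume as above that they are full-dimensional. By Lemmas~\ref{lem:BK} and~\ref{lem:w},
\[
[\pyr^kP]-[\pyr^kQ]=w^k([P]-[Q])=0
\]
for some $k\ge2$ depending only on $D$. These pyramids contain a lattice segment, so they are rich and Proposition~\ref{prop:K} applies.
\end{proof}

\section{Dehn invariants}\label{sec:dehn}

For larger $N$, the map $\ev$ can lose information. We recover it by expanding the Ehrhart series around a root of unity while keeping the coefficients in $B_N$. In the ring of Laurent series $(B_N\otimes\QQ)((\eps))$, put
\[
q_a=\sum_{j\ge1}\frac{(a\eps)^jz_0^{j-1}}{j!},\qquad e_a=1+z_0q_a=\exp(az_0\eps),\qquad
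X_a=\begin{cases}\dfrac{e_ay_a}{1-q_ay_a}&\text{if }N\nmid a,\\[3mm] -\dfrac{e_a}{q_a}&\text{if }N\mid a.\end{cases}
\]

\begin{lem}\label{lem:Phi}
The substitution $x_a\mapsto X_a$, $z_b\mapsto z_b$ defines a ring homomorphism $\Phi_N$ on $R$.
\end{lem}

\begin{proof}
The relations \eqref{eq:R1} clearly hold. Write $X_a=e_a\alpha_a/(\beta_a-q_a\alpha_a)$, where $(\alpha_a,\beta_a)$ is $(y_a,1)$ if $N\nmid a$ and $(1,0)$ otherwise. Let $c=a+b$. By \eqref{eq:R1}, the element $z_a-z_0$ annihilates $\alpha_a$, $\alpha_b\alpha_c$ and $z_a$. So in each of the four terms of \eqref{eq:R2} we may replace $z_0$ by $z_a$ in all the series. After this replacement, $e_j=1+z_aq_j$, $e_c=e_ae_b$ and $q_c=q_b+e_bq_a$. Clearing denominators gives
\[
X_aX_b-X_c(X_a+X_b+z_a)=
\frac{e_c\big(\alpha_a\alpha_b\beta_c-\alpha_c(\alpha_a\beta_b+\beta_a\alpha_b+z_a\beta_a\beta_b)\big)}
{(\beta_a-q_a\alpha_a)(\beta_b-q_b\alpha_b)(\beta_c-q_c\alpha_c)} .
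\]
If $N$ divides $a$ or $b$, the numerator vanishes identically. Otherwise it vanishes by \eqref{eq:B}.
\end{proof}

We define $\Dehn_N(f)$ as the polar part of $\Phi_N(f)$, and put $\Dehn_N(X)=\Dehn_N([X])$. For $f\in K_n$, the coefficient of $\eps^{-j}$ lies in the degree $n+1-j$ part of $B_N\otimes\QQ$. So these invariants can be compared by finite linear algebra. For a regular simplex, the pole comes from the face spanned by the vertices with denominators divisible by $N$. The leading coefficient is a rational number measuring the size of this face, times a monomial recording its transversal cone, as in Dehn's classical invariant.

\begin{proof}[Proof of Theorem~\ref{thm:dehn}(a)]
The invariants are additive and take values in rational vector spaces, so their equality is necessary. Conversely, suppose that $\Dehn_1,\dots,\Dehn_D$ vanish on $[P]-[Q]$, which lies in $R_D$. Assume that this element is not torsion. Among its positive multiples choose one, $f$, of least level $N$ and then of least order $d$, and write it as in \eqref{eq:normal}. The coefficient of $\eps^{-d}$ in $\Phi_N(f)$ is $(-N)^{-d}\pi(s_d)$, so $\pi(s_d)$ is a torsion element of $B_N$. By Lemma~\ref{lem:peel}, a positive multiple of $f$ has smaller level, or the same level and smaller order. This is a contradiction. Hence $m[P]=m[Q]$ for some $m\ge1$, and Proposition~\ref{prop:K} applies.
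\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dehn}(b)]
We must show that $K_2$ is torsion-free. Let $f\ne0$ be a torsion element, written as in \eqref{eq:normal}. By Lemma~\ref{lem:four}, $N\ge5$. As in part (a), $\pi(s_d)$ is a nonzero primitive torsion element. There are no nonzero primitive elements of degree $0$, and those of degree $1$ form a free group on the $y_a$ with $a$ a unit. So $d=1$, and $\pi(s_1)$ lies in the group $A$ of primitive elements of degree $2$.

We compute the torsion of $A$. Eliminate the generators $y_{-a}=-y_a-z_a$ for $0<a<N/2$. Modulo the other relations, the quadratic relation in \eqref{eq:B} reads
\[
y_ay_b+y_by_c+y_cy_a+y_az_b+y_bz_c+y_cz_a+z_az_b=0,\qquad c=-a-b,
\]
and it is unchanged if $a,b,c$ are permuted or all negated. This leaves one such relation in $A$ for each triple of integers $0<a\le b\le c$ with $a+b+c=N$ and $\gcd(a,b,c)=1$. So $A$ is the quotient of $A_0\oplus F$ by these triple relations. Here $F$ is free on the primitive monomials $y_ay_b$ with $0<a\le b<N/2$, and $A_0$ is presented by the remaining monomials and relations.

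We claim that the projections of the triple relations to $F$ are linearly independent modulo every prime. A triple with a repeated entry $a$ is the only one that involves $y_a^2$, and it does so with coefficient $1$, since $N\ne3$. So these triples do not occur in a dependence. For a triple $a<b<c$, the monomial $y_ay_b$ occurs in it with coefficient $1$. The only other triple that can involve $y_ay_b$ is $\{a,b-a,N-b\}$, whose largest entry exceeds $c$. Downward induction on $c$ proves the claim. Hence $A$ is the direct sum of $A_0$ and a free group.

The relations \eqref{eq:R1} only identify monomials; in particular, every primitive $z_az_b$ equals $z_0z_1$. So $A_0$ is free if $N$ is odd, a contradiction. If $N=2M$, the further relations of $A_0$ are $y_az_M=-2y_ay_M$, which eliminate generators, and $2y_Mz_b=-z_0z_1$. Therefore
\[
\pi(s_1)=\sum_bm_b\,y_Mz_b,\qquad m_b\in\ZZ,
\]
where $b$ runs over the units modulo $M$ up to sign. By Lemma~\ref{lem:peel}, $f-\sum_b m_b\,x_Nx_Mz_b$ lies in $K_2\cap R_{N-1}$.

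The monomial $x_Nx_Mz_b$ is the symbol of an open segment of lattice length $1/N$ on a line $l=e/M$, where $l$ is primitive and $eb\equiv\pm1\pmod M$. Thus $\lambda_{e/M}$, which is defined since $M\ge3$, takes the value $1/N$ on one of these monomials and vanishes on the others. On $K_2\cap R_{N-1}$ it takes values in $\frac1M\ZZ$, because the only denominator below $N$ on such a line is $M$. Since $\lambda_{e/M}(f)=0$, every $m_b$ is even. Then $\pi(s_1)$ is a multiple of $z_0z_1$, which has infinite order because $\ev(z_0z_1)=1$. This is again a contradiction.
\end{proof}

For part (c) we need to realize classes by convex sets.

\begin{lem}\label{lem:realize}
For $n\ge2$, every torsion element $\tau\in K_n$ equals $[P]-[Q]$ for two rich polytopes $P$ and $Q$.
\end{lem}

\begin{proof}
A simplex of dimension $k-1<n$ is the intersection of two $k$-simplices whose union is a simplex, so $K_n$ is generated by closed $n$-simplices. The Euler characteristic of $\tau$ is zero, so $\tau$ is a sum of differences of these. Any two $n$-simplices are joined by a chain of $n$-simplices in which neighbors share a facet. Hence $\tau=\sum_{i=1}^r\pm[C_i]$, where each $C_i$ is an $n$-simplex with one closed facet removed. We call the opposite vertex the apex of $C_i$. Adding terms that cancel, we may assume $r>n$.

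Let $u_1,\dots,u_r$ be the vertices of an $n$-dimensional lattice polytope. By Lemma~\ref{lem:cone}, after a unimodular change of $C_i$, all directions $u_j-u_i$ with $j\ne i$ point from the apex into the interior of $C_i$. Translate $C_i$ by $ku_i$, for a large integer $k$. Then the $C_i$ are disjoint, and the convex hull $W$ of their closures lies in the tangent cone of each $C_i$ at its apex. So each $C_i$ is the intersection of $W$ with an open half-space. Let $P$ be $W$ without the $C_i$ of negative sign, and let $Q$ be $W$ without those of positive sign. These are polytopes with $[P]-[Q]=\tau$, and for large $k$ both contain a lattice cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dehn}(c)]
By Lemma~\ref{lem:realize} and Proposition~\ref{prop:K}, it is enough to show that $2\tau=0$ and $\tau\ne0$, where
\[
\tau=(z_1-z_2)\big(3x_{15}x_{30}(x_5+x_{10})-x_5x_{10}^2\big)\in K_3 .
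\]
Both $z_5$ and $z_{15}$ annihilate $z_1-z_2$. So, after multiplication by $z_1-z_2$, relation \eqref{eq:R2} gives
\[
x_5^2=2x_5x_{10},\qquad x_{15}^2=2x_{15}x_{30},\qquad x_5x_{10}=x_{15}(x_5+x_{10}).
\]
These give $2\tau=(z_1-z_2)(3x_5x_{10}x_{15}-x_5^2x_{10})$. They also let us replace $x_5^2x_{10}$ by $x_5x_{15}(x_5+x_{10})$, and then by $3x_5x_{10}x_{15}$. Hence $2\tau=0$.

To see that $\tau\ne0$, we construct a homomorphism $\nu:K_3\to\ZZ/2$. Let $\nu_2(a,b)=1$ if one of $a,b$ is $\pm1$ and the other is $2$, $3$ or $4$ modulo $6$, and let $\nu_2(a,b)=0$ otherwise. Modulo $2$, we have $\nu_2(-a,b)=\nu_2(a,b)=\nu_2(a,a+b)+\nu_2(a+b,b)$. For positive integers $a,b,c$, let $\nu_3(a,b,c)$ be the sum, over the entries equal to $6$, of $\nu_2$ of the other two entries. The identities for $\nu_2$ give
\begin{equation}\label{eq:nu}
\nu_3(a,b,c)=\nu_3(a,a+b,c)+\nu_3(a+b,b,c).
\end{equation}
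Put $\nu(x_{5a}x_{5b}x_{5c}\,u)=\nu_3(a,b,c)$ if $u=z_e$ with $e\equiv\pm1\pmod5$ or $u=x_e$ with $e\equiv1\pmod 5$. Let $\nu$ vanish on all other monomials. This respects \eqref{eq:R1}. Now consider a monomial multiple of \eqref{eq:R2}. If $5$ divides both $a$ and $b$, it is respected by \eqref{eq:nu}. If $5$ divides exactly one of $a$, $b$, $a+b$, then $\nu$ is nonzero on exactly two of the four terms or on none. If $5$ divides none of them, $\nu$ vanishes on every term. So $\nu$ is well defined, and $\nu(\tau)=3\nu_2(3,1)+3\nu_2(3,2)=1$.
\end{proof}

\section{Quasi-period collapse}\label{sec:collapse}

Let $p\in\IR^2$ have denominator $11$. Sectors at $p$ correspond to sectors in the plane with lattice $\Lambda_p=\ZZ^3/\ZZ\tilde p$, and the height induces a \emph{residue} map $\Lambda_p\to\ZZ/11$.

For the vertex $p=(\frac1{11},0)$ of $T$, identify $\Lambda_p$ with $\ZZ^2$ by $(i,j,k)\mapsto(j,k-11i)$, so that the residue is the second coordinate modulo $11$. Consider the vectors
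\[
u_0,\dots,u_5=(0,1),\ (1,-3),\ (4,-13),\ (15,-49),\ (56,-183),\ (209,-683).
\]
The other two vertices of $T$ map to $u_0$ and $10u_5$, and $\det(u_j,u_{j+1})=-1$ for all $j$. So these vectors divide the angle of $T$ at $p$ into five unimodular cones. The residue of $u_j$ is $a_j=(-3)^j$; in particular $a_5=-a_0$.

\begin{lem}\label{lem:T}
We have $L_T(t)=95t^2+t+1$.
\end{lem}

\begin{proof}
Write
\[
\sum_{t\ge0}L_T(t)\theta^t=\frac{g(\theta)}{(1-\theta)^2(1-\theta^{11})},
\]
where $g$, of degree at most $12$, counts by height the lattice points in the half-open fundamental parallelepiped of the cone over $T$. These points map bijectively to the lattice points of the half-open parallelogram spanned by $u_0$ and $10u_5$. Let $\zeta=e^{2\pi i/11}$. Then $g(\zeta)/(1-\zeta)^2$ is the value at $(1,\zeta)$ of the rational generating function of the closed cone $\langle u_0,u_5\rangle$. By the subdivision above, this value is
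\[
1+\sum_{j=0}^5\eta_j+\sum_{j=0}^4\eta_j\eta_{j+1},\qquad
\eta_j=\frac{\zeta^{a_j}}{1-\zeta^{a_j}}=\frac{ic_j-1}2,\quad c_j=\cot\frac{\pi a_j}{11}.
\]
Since $c_5=-c_0$, it simplifies to $-\frac14\big(3+\sum_{j=0}^4c_jc_{j+1}\big)$. The residues $\pm a_0,\dots,\pm a_4$ are all the nonzero ones, so
\[
\sum_{j=0}^4c_jc_{j+1}=-\frac12\sum_{a=1}^{10}\cot\frac{\pi a}{11}\cot\frac{3\pi a}{11}=-22\,s(3,11)=-3 .
\]
Here $s(3,11)=3/22$ is a Dedekind sum, evaluated by reciprocity. Thus $g(\zeta)=0$, so $g$ is divisible by $1+\theta+\dots+\theta^{10}$ and $L_T$ is a polynomial. Its coefficients follow from Pick's theorem for $11T$, as $T$ has area $95$ and lattice perimeter $\frac1{11}+\frac{10}{11}+1=2$.
\end{proof}

The obstruction is a modular symbol of level $11$, in the sense of Manin~\cite{Manin}. For $a,b\in\ZZ/11$, put $\mu(a,b)=1$ if $b/a\in\{3,4\}$, put $\mu(a,b)=-1$ if $b/a\in\{7,8\}$, and put $\mu(a,b)=0$ otherwise, including when $ab=0$. Then
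\begin{equation}\label{eq:mu}
\mu(a,b)=\mu(b,a)=-\mu(-a,b),\qquad \mu(a,b)=\mu(a,a+b)+\mu(a+b,b).
\end{equation}
The last identity is clear when $ab(a+b)=0$. By symmetry, the remaining cases are $b/a=1,2,3,5,7$, where it reads $0=0+0$, $0=1-1$, $1=1+0$, $0=0+0$ and $-1=-1+0$.

Define the \emph{weight} of a rational sector at a point of denominator $11$ as follows: divide it into unimodular cones, and add up $\mu$ of the residues of their generators. Two such divisions are connected by blow-ups and their inverses. So, by \eqref{eq:mu}, the weight is well defined, additive, invariant under unimodular maps, and zero on half-planes. The angle of $T$ at $(\frac1{11},0)$ has weight $5\mu(1,-3)=-5$.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(a)]
We begin with rational pieces. For an $n$-dimensional polytope $P\subset\IR^n$, consider the faces $F$ of codimension two whose image under the projection along $F$ has denominator $11$ with respect to the projected lattice. Let $\delta(P)$ be the sum, over these faces, of the relative volume of $F$ times the weight of the projected angle of $P$. Since planes and half-planes have weight zero, $\delta(P)$ is the sum over all such flats of the integral of the weight of the transversal germ of $P$. So $\delta$ extends additively to polyhedral sets, with value zero on lower-dimensional ones. It is invariant under unimodular maps and vanishes on lattice simplices. On the other hand $\delta(T\times[0,1]^{n-2})=-5$, and this product has a polynomial Ehrhart function by Lemma~\ref{lem:T}.

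It remains to extend $\delta$, for $n=2$, to triangles with real vertices. Below, $p$ always denotes a point of denominator $11$. For rational lines $\ell,\ell'$ through $p$, let $\mu_p(\ell,\ell')$ be the weight of any sector swept counterclockwise from $\ell$ to $\ell'$. Then, for unimodular maps $g$,
\[
\mu_p(\ell,\ell')+\mu_p(\ell',\ell'')=\mu_p(\ell,\ell''),\qquad
\mu_{gp}(g\ell,g\ell')=\det(g)\,\mu_p(\ell,\ell').
\]
For every real point $q\ne p$ choose a rational line $\rho(p,q)$ through $p$, so that $\rho(gp,gq)=g\rho(p,q)$, and so that $\rho(p,q)$ is the line $pq$ whenever this line is rational. This is possible orbit by orbit, because only the identity fixes two points on a line of irrational slope. Choose also an arbitrary rational line $\ell_p$ through each $p$. Put $\psi_p(q)=\mu_p(\ell_p,\rho(p,q))$ for $q\ne p$, and $\psi_p(p)=0$. For an oriented segment from $q$ to $q'$ on a line $\ell$, put
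\[
\beta(q,q')=\sum_{p\in\ell}\big(\psi_p(q)-\psi_p(q')\big).
\]
The sum is finite. Indeed, on a rational line only $p\in\{q,q'\}$ can contribute, and any other line contains at most one $p$.

For a real triangle $\Delta$, let $\delta(\Delta)$ be the sum of $\beta$ over its counterclockwise boundary. For rational triangles this agrees with the earlier definition. The function $\beta$ is antisymmetric and additive along each line, so $\delta$ is additive under dissections. Changing $\ell_p$ changes $\beta(q,q')$ by a constant times $\mathbf 1_{q'=p}-\mathbf 1_{q=p}$, which sums to zero around a triangle. So $\delta$ does not depend on the lines $\ell_p$. If we compute $\delta(g\Delta)$ using the lines $g\ell_p$, each $\beta$ is multiplied by $\det(g)$, and the orientation of the boundary changes by the same sign. Hence $\delta(g\Delta)=\delta(\Delta)$. The obstruction $\delta(T)=-5$ therefore applies to real pieces as well.
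\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(b)]
After one pyramid we may assume that $P\subset\IR^n$ is full-dimensional. Write $L_P(t)=\sum_{j=0}^nf_j\binom{t-1}j$, with $f_j\in\ZZ$ and $f_n>0$, and put
\[
g(x,z)=z^{n+1}+\sum_{j=0}^nf_j\,x^{j+1}z^{n-j}.
\]
Then $g(\theta/(1-\theta),1)=E(\langle P\rangle)$ is the Ehrhart series of $P$, which is positive for $0\le\theta<1$. So the form $g$ is positive on the closed positive quadrant without the origin. By P\'olya's theorem~\cite{Polya}, all coefficients of $(x+z)^kg(x,z)$ are then positive for large $k$. By Lemma~\ref{lem:w} and \eqref{eq:pyr}, for large $k$ we also have $\langle\pyr^kP\rangle=w^kg(x_1,z_1)$.

The monomial $x_1^{j+1}z_1^{n+k-j}$ is the symbol of an open unimodular lattice $j$-simplex. So $[\pyr^kP]=[Y]$ for a disjoint union $Y$ of such simplices. One of them is full-dimensional, so $Y$ is rich, and Proposition~\ref{prop:K} gives $\pyr^kP\sim Y$.
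\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

For full-dimensional polytopes, hypothesis \eqref{eq:hyp} is used only for cancellation. Without it, the equivalences in Theorems~\ref{thm:four} and~\ref{thm:dehn} still hold for $P\sqcup[0,1]^n$ and $Q\sqcup[0,1]^n$. We do not know whether \eqref{eq:hyp} can be removed from Theorem~\ref{thm:four}.

The common kernel of the Dehn invariants on $K_n$ is exactly its torsion subgroup. This subgroup is trivial for $n=2$ and nontrivial for $n=3$, but we have not determined it for any $n\ge3$. In particular, we do not obtain an algorithm that decides $P\sim Q$ in those dimensions.

Finally, the proof of Theorem~\ref{thm:pyr} gives no explicit value of $k$ in terms of $D$ alone. It would be interesting to know how fast the least such $k$ grows.

\end{document}
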